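# A short proof of weak attraction to solitary waves for the Klein–Gordon field in discrete space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech proved that every finite energy solution of the Strauss–Vázquez discretization of a Klein–Gordon field coupled to a polynomial oscillator converges weakly to the set of solitary waves, and that these have one, two or four frequencies. We give a short proof. The equation splits into two independent equations on the two colours of the space-time checkerboard, and on each colour the classical Titchmarsh theorem leaves a single frequency. The proof works under a weaker restriction on the time step, and the new constant is optimal for the classification of solitary waves.

## 1. The theorem

Let $n\ge1$, $m>0$, $\tau>0$ and $\varepsilon=\tau\sqrt n$. Let $W(\lambda)=\sum_{q=0}^pC_q\lambda^{q+1}$ be a real polynomial with $p\ge1$ and $C_p>0$. Its divided difference
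$$W[\lambda,\mu]=\frac{W(\lambda)-W(\mu)}{\lambda-\mu}$$
is a symmetric polynomial of degree $p$. A *solution* is a sequence $\psi^T\in\ell^2=\ell^2(\mathbb Z^n)$, $T\in\mathbb Z$, satisfying
$$
\frac{\psi_X^{T+1}-2\psi_X^T+\psi_X^{T-1}}{\tau^2}
=\sum_{|e|=1}\frac{\psi^T_{X+e}-\psi^T_X}{\varepsilon^2}
-\Big(m^2+\delta_{X,0}W\big[|\psi_0^{T+1}|^2,|\psi_0^{T-1}|^2\big]\Big)\frac{\psi_X^{T+1}+\psi_X^{T-1}}2 .
\tag{1}
$$

A *solitary wave* is a solution that is a finite sum $\sum_j\phi_je^{-i\omega_jT}$, with nonzero $\phi_j\in\ell^2$ and distinct frequencies $\omega_j\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The empty sum is allowed. Let $\mathcal S\subset\ell^2\times\ell^2$ be the set of initial data $(\psi^0,\psi^1)$ of solitary waves. Put $\Lambda=(1,\dots,1)\in\mathbb Z^n$ and
$$
\omega_m=\arccos\frac1{1+\tau^2m^2/2},\qquad
I=\begin{cases}(-\omega_m,\omega_m),&n\le4,\\ [-\omega_m,\omega_m],&n\ge5.\end{cases}
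$$

**Theorem.** *Assume that $\omega_m<\pi/(4p+2)$.*

1. *Every solution converges weakly to $\mathcal S$ as $T\to\pm\infty$. That is, each weakly open set containing $\mathcal S$ contains $(\psi^T,\psi^{T+1})$ for all large $|T|$.*

2. *All frequencies of solitary waves lie in $I\cup(\pi+I)$.*

3. *Every solitary wave has one of the following forms, with $\phi,\phi'\in\ell^2$:*

   (a) $\ \phi_Xe^{-i\omega T}$;

   (b) $\ \big(1\pm(-1)^{T+\Lambda\cdot X}\big)\phi_Xe^{-i\omega T}$;

   (c) $\ \big(1+(-1)^{T+\Lambda\cdot X}\big)\phi_Xe^{-i\omega T}+\big(1-(-1)^{T+\Lambda\cdot X}\big)\phi'_Xe^{-i\omega'T}$.

   *The nonzero waves of type (a), those of type (b), and the remaining waves generically form families of dimension $2$, $2$ and $4$.*

The last sentence holds in the following precise sense. Fix all parameters except $C_0$, and exclude at most $p-1$ values of $C_0$. Then the waves whose frequencies lie in the interior of $I\cup(\pi+I)$ form smooth, possibly empty, manifolds of these dimensions. For $n\ge5$, endpoint frequencies add only families of dimension at most $1$, $1$ and $3$.

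### Previous work

This is the main theorem of Comech [1]. It is proved there under two stronger assumptions: $\omega_m<\pi/(4p+4)$, and $\tau$ is small enough for the Cauchy problem to be uniquely solvable. That proof uses boundary values of the lattice resolvent, multipliers of quasimeasures at the band edges, a bilinear spectral relation, and a Titchmarsh theorem on the circle (see also [8]). I know of no other proof. The later accounts [2, 4] cite [1] for this result.

The general plan is due to A. I. Komech and A. A. Komech [6], and I follow it. One passes to limit trajectories, confines their spectrum to the gap, shows that the nonlinearity does not enlarge the spectrum, and applies Titchmarsh's theorem twice. Other continuous models are treated this way in [7, 9]. The proof in [7] avoids quasimeasures but still uses boundary values of the resolvent.

### What is new

- **The nonlinear step.** Equation (1) decouples according to the parity of $T+\Lambda\cdot X$. Such decoupling is familiar for leapfrog schemes, but [1] does not use it. It merges the two spectral gaps into one interval. Band-limited interpolation then replaces the bilinear spectral relation, the theorem on the circle and the accompanying case analysis (Lemma 3 and Proposition 4).
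- **The linear steps.** Duhamel's formula confines the spectrum (Lemma 1), and a norm inequality gives the spectral inclusion (Lemma 2). No boundary values of the resolvent, quasimeasures or band-edge estimates are needed. Both arguments are the same in every dimension.
- **The constant.** The bound $\pi/(4p+4)$ improves to $\pi/(4p+2)$, and part 3 is false with any larger constant (Section 5).

No result of [1] is used. Apart from basic Fourier analysis and the spectral theorem, the only input is the following classical theorem, which [1] also takes as known.

**Titchmarsh's theorem** ([11]; [5, Theorem 4.3.3]). *If $f$ and $g$ are nonzero compactly supported distributions on $\mathbb R$, then*
$$\operatorname{conv}\operatorname{supp}(f*g)=\operatorname{conv}\operatorname{supp}f+\operatorname{conv}\operatorname{supp}g .$$

## 2. Preliminaries

Integrals over tori use normalized Haar measure, and $\hat u(\xi)=\sum_Xu_Xe^{-iX\cdot\xi}$. Let $\delta\in\ell^2$ be the unit vector at the origin. Put
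$$
V=\frac{\tau^2}{2+\tau^2m^2}\,W,\qquad
(Au)_X=\frac{\cos\omega_m}{2n}\sum_{|e|=1}u_{X+e},\qquad
\alpha(\xi)=\frac{\cos\omega_m}{n}\sum_{j=1}^n\cos\xi_j .
$$
The operator $A$ is self-adjoint with symbol $\alpha$, so $\|A\|=\cos\omega_m<1$. Since $\varepsilon^2=n\tau^2$, the terms $\psi_X^T$ cancel in (1), which becomes
$$
\psi^{T+1}+\psi^{T-1}-2A\psi^T=F^T\delta,\qquad
F^T=-V\big[|\psi_0^{T+1}|^2,|\psi_0^{T-1}|^2\big]\,(\psi_0^{T+1}+\psi_0^{T-1}).
\tag{2}
$$
We call $F$ the *force* of $\psi$. The equation is invariant under time shifts and under $T\mapsto-T$.

**Existence.** The theorem concerns every solution, so uniqueness is not needed. Solutions exist for all data in $\ell^2\times\ell^2$. Indeed, (2) gives $\psi_X^{T+1}$ explicitly for $X\ne0$. At $X=0$ one must solve $(1+V[|x|^2,|y|^2])(x+y)=v$ for $x$, given $y,v\in\mathbb C$. Take $x=rv-y$ with $r\ge0$. This works at once if $v=0$. Otherwise $r(1+V[|rv-y|^2,|y|^2])$ runs from $0$ to $+\infty$, so it takes the required value $1$.

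**Boundedness** (cf. [10, 3]). Take the real part of the inner product of (2) with $\psi^{T+1}-\psi^{T-1}$. This shows that
$$
\|\psi^{T+1}\|^2+\|\psi^T\|^2-2\operatorname{Re}\langle A\psi^T,\psi^{T+1}\rangle+V(|\psi_0^{T+1}|^2)+V(|\psi_0^T|^2)
$$
is independent of $T$. Since $\|A\|<1$ and $V$ is bounded below on $[0,\infty)$, every solution is bounded in $\ell^2$. Hence its force is bounded.

**Limit trajectories.** By a diagonal argument, every sequence $T_j\to+\infty$ has a subsequence along which $\psi^{T_j+T}$ converges weakly to some $\zeta^T$ for each $T$. We call $\zeta$ a *limit trajectory* of $\psi$. Weak convergence in $\ell^2$ implies convergence at each site. So $\zeta$ is a solution, and its force is $g^T=\lim_jF^{T_j+T}$.

**Spectra.** Let $u$ be a bounded sequence in $\mathbb C$ or in $\ell^2$. Its *spectrum* $\operatorname{sp}u\subset\mathbb T$ is the support of the distribution $\tilde u(\omega)=\sum_Tu^Te^{iT\omega}$. A *filter* is a scalar sequence $h$ with $\tilde h\in C^\infty(\mathbb T)$. It is summable, and convolution in time satisfies $\widetilde{h*u}=\tilde h\tilde u$. Taking $\tilde h$ supported off $\operatorname{sp}v$ gives the rule
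$$
\text{if }h*v=0\text{ implies }h*u=0\text{ for every filter }h,\text{ then }\operatorname{sp}u\subset\operatorname{sp}v.
\tag{3}
$$
The union of the two closed spectral gaps is
$$K=\{\omega\in\mathbb T:|\cos\omega|\ge\cos\omega_m\}=[-\omega_m,\omega_m]\cup[\pi-\omega_m,\pi+\omega_m].$$

## 3. Three lemmas

**Lemma 1.** *Every limit trajectory $\zeta$ satisfies $\operatorname{sp}\zeta\subset K$.*

*Proof.* Let $\psi$, $F$, $T_j$ and $g$ be as above. Let $\theta$ be either of the smooth functions $\pm\arccos\alpha$ on $\mathbb T^n$. By (2), the functions $a^T=\hat\psi^{T+1}-e^{i\theta}\hat\psi^T$ satisfy $a^T=e^{-i\theta}a^{T-1}+F^T$. Writing $F_N=F\mathbf 1_{[1,N]}$, we get
$$
a^N=e^{-iN\theta}\big(a^0+\tilde F_N(\theta)\big),\qquad N\ge1.
\tag{4}
$$
Since $\psi$ is bounded, $\tilde F_N(\theta)$ is bounded in $L^2(\mathbb T^n)$ uniformly in $N$.

Let $\mathcal D$ be the space of smooth functions on $\mathbb T^n$ vanishing near $\{0,\pi\}^n$, which is the critical set of $\theta$. It is dense in $L^1$ and in $L^2$. For $\eta\in\mathcal D$, using $\theta$ as a local coordinate shows that the image of the measure $\eta\,d\xi$ under $\theta$ has a smooth density. In other words,
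$$k^t=\int e^{-it\theta}\eta\,d\xi$$
is a filter, and $\tilde k$ is that density. In particular $k^t\to0$. By approximation, $\int e^{-it\theta}v\,d\xi\to0$ as $t\to\infty$ for every $v\in L^1$.

*Step 1: $\operatorname{sp}g\subset K$.* Let $\omega_*\notin K$. For one choice of sign, $\omega_*=\theta(\xi_*)$ at a noncritical point $\xi_*=(x,\dots,x)$ with $0<x<\pi$. Choose $\eta\ge0$ in $\mathcal D$ with $\eta(\xi_*)>0$. Then $\tilde k\ge0$ and $\tilde k(\omega_*)>0$. By Parseval's identity,
$$
\|k*F_N\|^2_{\ell^2(\mathbb Z)}=\int\tilde k^2\,|\tilde F_N|^2\,d\omega
\le(\max\tilde k)\int|\tilde F_N(\theta)|^2\,\eta\,d\xi\le C,
$$
with $C$ independent of $N$. By Fatou's lemma, $k*F_\infty\in\ell^2(\mathbb Z)$. Dominated convergence now gives
$$(k*g)^T=\lim_j\,(k*F_\infty)^{T_j+T}=0 .$$
Thus $\tilde k\tilde g=0$, and $\omega_*\notin\operatorname{sp}g$.

*Step 2: $\operatorname{sp}\zeta\subset\operatorname{sp}g$.* Integrate (4) against any $\eta\in\mathcal D$, put $N=T_j+T$, and let $j\to\infty$. The term containing $a^0$ tends to zero, so
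$$
\int\big(\hat\zeta^{T+1}-e^{i\theta}\hat\zeta^T\big)\,\eta\,d\xi=\sum_{t\ge0}k^tg^{T-t}.
$$
Suppose that $h*g=0$, and put $u=h*\zeta$. Convolving the last identity with $h$ and using the density of $\mathcal D$ gives $\hat u^{T+1}=e^{i\theta}\hat u^T$. This holds for both signs of $\theta$, and $\sin\theta$ never vanishes. Hence $u=0$, and (3) applies. ∎

The next lemma says that the oscillator sees every frequency of such a solution.

**Lemma 2.** *Let $\zeta$ be a solution with $\operatorname{sp}\zeta\subset K$ and force $g$. If $h$ is a filter and $h*\zeta_0=0$, then $h*\zeta=0$. Consequently $\operatorname{sp}g\subset\operatorname{sp}\zeta_0$.*

*Proof.* Let $P$ be the orthogonal projection onto $\delta^\perp$, and let $D=PAP$. The sequence $u=h*\zeta$ satisfies $u=Pu$, so (2) gives $u^{T+1}+u^{T-1}=2Du^T$. Fix $T$ and put $v=u^T$. Then
$$u^{T+j}+u^{T-j}=2\cos(j\arccos D)\,v\qquad(j\in\mathbb Z),$$
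because both sides satisfy the same recursion and agree for $j=0,1$. If $\mu\ge0$ is the spectral measure of $\arccos D$ at $v$, this gives
$$\langle u^{T+j}+u^{T-j},v\rangle=\int\big(e^{ij\omega}+e^{-ij\omega}\big)\,d\mu(\omega).$$
As a sequence in $j$, the left side has spectrum in $K=-K$. So $\mu$ is supported in $K$, and
$$
\|Av\|^2\ge\|Dv\|^2=\int\cos^2\omega\,d\mu\ge\cos^2\omega_m\,\|v\|^2 .
$$
But $|\alpha|<\cos\omega_m$ almost everywhere, so $v=0$. Thus $h*\zeta=0$. Then $h*g=0$ by (2), and (3) gives the last claim. ∎

**Lemma 3.** *Let $z$ be a bounded scalar sequence with $\operatorname{sp}z\subset[-s,s]$, where $(2p+1)s<\pi$. Put*
$$\gamma^j=V\big[|z^{j+1}|^2,|z^j|^2\big]\,(z^{j+1}+z^j).$$
*If $\operatorname{sp}\gamma\subset\operatorname{sp}z$, then $z^j=z^0e^{-i\nu j}$ for some $\nu\in[-s,s]$.*

*Proof.* Assume $z\ne0$. For a function on $\mathbb R$, "spectrum" means the support of its Fourier transform. Regard $\tilde z$ as a distribution on $\mathbb R$ supported in $[-s,s]$. Fourier inversion extends $z$ to a smooth function $z(t)$, $t\in\mathbb R$, with the same spectrum. This is the only extension with spectrum in $(-\pi,\pi)$, since a distribution on $\mathbb T$ is determined by its Fourier coefficients. Extend $\gamma$ in the same way, and put
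$$
\rho(t)=|z(t)|^2,\qquad b(t)=V[\rho(t+1),\rho(t)],\qquad w(t)=z(t+1)+z(t).
$$
We have $\operatorname{sp}w=\operatorname{sp}z$, because $1+e^{-i\omega}\ne0$ on $[-s,s]$.

The product $bw$ is a polynomial of degree $2p+1$ in translates of $z$ and $\bar z$. So its spectrum lies in $[-(2p+1)s,(2p+1)s]\subset(-\pi,\pi)$. It agrees with $\gamma$ on $\mathbb Z$, hence on $\mathbb R$. Therefore
$$\operatorname{sp}(bw)\subset\operatorname{sp}w .$$
By Titchmarsh's theorem, $\operatorname{sp}b\subset\{0\}$, so $b$ is a polynomial in $t$. Being bounded on $\mathbb Z$, it is constant.

By the definition of $b$, the function $V(\rho(t))-b\rho(t)$ now has period $1$. Its spectrum lies in $[-(2p+2)s,(2p+2)s]\subset(-2\pi,2\pi)$, so it is constant. Since $\deg V\ge2$, the continuous function $\rho$ takes only finitely many values. Hence $\rho$ is constant.

Let $[\nu,\nu']$ be the convex hull of $\operatorname{sp}z$. Titchmarsh's theorem applied to $\rho=z\bar z$ gives $[\nu-\nu',\nu'-\nu]=\{0\}$. So $z(t)$ is a polynomial times $e^{-i\nu t}$. The polynomial is constant because $z$ is bounded on $\mathbb Z$. ∎

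## 4. Proof of the theorem

Let $\chi_\pm=\frac12\big(1\pm(-1)^{T+\Lambda\cdot X}\big)$ be the indicator functions of the two colours of the checkerboard $\mathbb Z^n\times\mathbb Z$. Equation (2) at $(X,T)$ involves only the points $(X,T\pm1)$ and $(X+e,T)$ with $|e|=1$, and these all have the same colour. Therefore
$$
\psi\text{ is a solution}\iff\chi_+\psi\text{ and }\chi_-\psi\text{ are both solutions.}
\tag{5}
$$

**Proposition 4.** *For a solution $\zeta$, the following are equivalent.*

(i) *$\zeta$ is a limit trajectory of some solution.*

(ii) *For some $\phi^\pm\in\ell^2$ and $\omega_\pm\in[-\omega_m,\omega_m]$,*
$$\zeta^T=\chi_+\,\phi^+e^{-i\omega_+T}+\chi_-\,\phi^-e^{-i\omega_-T}.\tag{6}$$

(iii) *$\zeta$ is a solitary wave.*

*Proof.* (i)⇒(ii). By Lemma 1, $\operatorname{sp}\zeta\subset K$. Multiplication by $(-1)^T$ shifts spectra by $\pi$, and $K+\pi=K$. So $\chi_\pm\zeta$ are solutions with spectrum in $K$. A unit time shift exchanges the colours. It is therefore enough to treat a solution $\zeta=\chi_+\zeta$ with spectrum in $K$.

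For such a solution, $\zeta_0^T$ vanishes for odd $T$, and the force $g^T$ vanishes for even $T$. Put $z^j=\zeta_0^{2j}$. The sequence $\gamma$ of Lemma 3 is then $\gamma^j=-g^{2j+1}$, so
$$\tilde\zeta_0(\omega)=\tilde z(2\omega),\qquad\tilde g(\omega)=-e^{i\omega}\,\tilde\gamma(2\omega).$$
Doubling maps both arcs of $K$ onto $[-2\omega_m,2\omega_m]$. Lemma 2 therefore gives
$$\operatorname{sp}\gamma\subset\operatorname{sp}z\subset[-2\omega_m,2\omega_m].$$
Our hypothesis says exactly that $(2p+1)\cdot2\omega_m<\pi$. By Lemma 3, there is $\omega\in[-\omega_m,\omega_m]$ such that $\zeta_0^{T+2}-e^{-2i\omega}\zeta_0^T=0$ for all $T$. Lemma 2, applied to this two-term filter, gives $\zeta^{T+2}=e^{-2i\omega}\zeta^T$. Hence $\zeta^T=\chi_+\phi\,e^{-i\omega T}$ with $\phi=\zeta^0+e^{i\omega}\zeta^1$.

(ii)⇒(iii). Formula (6) expands to
$$
\zeta_X^T=\tfrac12\big(\phi_X^+e^{-i\omega_+T}+\phi_X^-e^{-i\omega_-T}\big)
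+\tfrac12(-1)^{\Lambda\cdot X}\big(\phi_X^+e^{-i(\omega_++\pi)T}-\phi_X^-e^{-i(\omega_-+\pi)T}\big).
\tag{7}
$$

(iii)⇒(i). By the pigeonhole principle, there are integers $T_j\to+\infty$ with $e^{-i\omega T_j}\to1$ for each of the finitely many frequencies $\omega$ of $\zeta$. So $\zeta$ is a limit trajectory of itself. ∎

**Attraction.** Suppose that $(\psi^{T_j},\psi^{T_j+1})$ stays outside a weakly open set $U\supset\mathcal S$ for some $T_j\to+\infty$. A subsequence gives a limit trajectory with $(\zeta^0,\zeta^1)\notin U$, contradicting Proposition 4. Time reversal handles $T\to-\infty$. This proves part 1. The proposition also shows that every point of $\mathcal S$ occurs as a limit point.

**Frequencies.** By (5) and substitution into (2), formula (6) defines a solution exactly when both pairs $(\omega,\phi)=(\omega_\pm,\phi^\pm)$ satisfy
$$
(1-A/\cos\omega)\,\phi=-V'(|\phi_0|^2)\,\phi_0\,\delta .
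\tag{8}
$$
Thus $\hat\phi$ is a multiple of $\hat G_\omega=(1-\alpha/\cos\omega)^{-1}$. This positive function is bounded if $|\omega|<\omega_m$. If $|\omega|=\omega_m$, it is comparable to $|\xi|^{-2}$ on $[-\pi,\pi]^n$, so it lies in $L^2$ exactly when $n\ge5$. Hence $\phi\ne0$ forces $\omega\in I$. With (7), this proves part 2.

**Forms.** For $\omega\in I$, put $\Gamma(\omega)=(G_\omega)_0=\int\hat G_\omega\,d\xi>0$. The nonzero solutions of (8) are $\phi=c\,G_\omega/\Gamma(\omega)$, where $(\omega,c)$ ranges over
$$
\mathcal M=\big\{(\omega,c)\in I\times(\mathbb C\setminus\{0\}):\ V'(|c|^2)+1/\Gamma(\omega)=0\big\}.
$$
A solitary wave is thus an independent choice, for each colour, of either zero or a point $(\omega_\pm,c_\pm)\in\mathcal M$. By (6) and (7), the nonzero waves fall into three families.

- If $\omega_+=\omega_-$ and $c_+=\pm c_-$, the wave has type (a). This gives two copies of $\mathcal M$.
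- If exactly one colour is zero, the wave has type (b). This gives two more copies of $\mathcal M$.
- The remaining waves have type (c) and form an open subset of $\mathcal M\times\mathcal M$.

Waves in the last family have four distinct frequencies unless $\omega_+=\omega_-$, when they have two. So $\omega=\omega'$ must be allowed in (c), as it is in the statement of [1].

**Dimensions.** For $|\omega|<\omega_m$ we have $G_\omega=\sum_{j\ge0}(\cos\omega)^{-j}A^j\delta$. This series shows that $G_\omega$ depends smoothly on $\omega$, that its entries are positive, and that $\Gamma'(\omega)\ne0$ for $\omega\ne0$.

So the gradient of $V'(|c|^2)+1/\Gamma(\omega)$ can vanish on $\mathcal M\cap\{|\omega|<\omega_m\}$ only where $\omega=0$ and $V''(|c|^2)=0$. The polynomial $V''$ does not depend on $C_0$ and has at most $p-1$ roots. Each root $\lambda$ satisfies $V'(\lambda)=-1/\Gamma(0)$ for at most one value of $C_0$. For all other $C_0$, the set $\mathcal M\cap\{|\omega|<\omega_m\}$ is a smooth surface or is empty. For $n\ge5$, the endpoints $\omega=\pm\omega_m$ add finitely many circles, because $V'$ is a nonconstant polynomial.

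Finally, for $|e|=1$,
$$
\zeta_0^0=c_+,\qquad \zeta_e^1\in\mathbb R_{>0}\,c_+e^{-i\omega_+},\qquad
\zeta_0^1=c_-e^{-i\omega_-},\qquad \zeta_e^0\in\mathbb R_{>0}\,c_- .
$$
So the parameters of each nonzero colour are smooth functions of the initial data, and the parameter manifolds embed in $\ell^2\times\ell^2$. The three families therefore have the stated dimensions. This proves part 3. ∎

## 5. The constant is optimal

This section is not needed for the theorem.

**Proposition 5.** *If $\omega_m>\pi/(4p+2)$, then for some $W$ of degree $p+1$ with $C_p>0$ there is a solitary wave that has none of the forms (a), (b), (c).*

*Proof.* Let $\omega=\pi/(4p+2)$ and $\beta=-1/\Gamma(\omega)$, and put
$$\psi^T=\chi_-\,\frac{G_\omega}{\Gamma(\omega)}\,\sin\omega T .$$
By the definition of $G_\omega$,
$$\psi^{T+1}+\psi^{T-1}-2A\psi^T=-\beta\,(\psi_0^{T+1}+\psi_0^{T-1})\,\delta .$$
We have $\psi_0^T=0$ for even $T$ and $\psi_0^T=\sin\omega T$ for odd $T$. For odd $T$, the square $\sin^2\omega T$ takes only the $p+1$ values $\lambda_j=\sin^2((2j+1)\omega)$, $0\le j\le p$. Choose $W$ so that
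$$V(\lambda)=\beta\lambda+\prod_{j=0}^p(\lambda-\lambda_j)-\prod_{j=0}^p(-\lambda_j).$$

Write $x=\psi_0^{T+1}$ and $y=\psi_0^{T-1}$. Equation (2) holds provided that $(V[x^2,y^2]-\beta)(x+y)=0$. For odd $T$ this is clear, since $x=y=0$. For even $T$, the choice of $V$ gives
$$(V[x^2,y^2]-\beta)(x+y)(x-y)=0,$$
and $x-y=2\sin\omega\cos\omega T$ is nonzero because $2p+1$ is odd. So $\psi$ is a solitary wave.

In each of the forms (a)–(c), $|\psi_0^T|$ is constant along odd $T$. Here $|\psi_0^1|=\sin\omega<1=|\psi_0^{2p+1}|$. ∎

The example shows that the classification in part 3 fails beyond the threshold. It does not decide whether part 1 continues to hold there.
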